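\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nb}{\mathcal{N}}

\begin{document}
\title[Approximating entropy in every dimension]{Approximating the entropy of hard square shifts and hom-shifts in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be the entropy of a $\Z^d$ nearest neighbor shift of finite type, and $h_n$ the entropy of the corresponding shift on the slab $\Z^{d-1}\times\{1,\ldots,n\}$. Pavlov proved that $h_{n+1}-h_n\to h$ exponentially fast for the $\Z^2$ hard square shift, and asked about explicit rates, other shifts, and higher dimensions. We prove that $h_{n+1}-h_n\to h$ for every hom-shift in every dimension, with no mixing hypothesis. The error is at most $(h_1-h)/(n-1)$, and we give examples showing that this bound is asymptotically optimal. For the hard square shift, we prove that the convergence is exponential in all sufficiently high dimensions, where spatial mixing fails, and that for $d=2$ the error is at most $(5/8)^n$.
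\end{abstract}
\maketitle

\section{Introduction}

A $\Z^d$ nearest neighbor shift of finite type (SFT) consists of the labelings of $\Z^d$ by a finite alphabet in which certain pairs of adjacent letters never occur. Its topological entropy $h$ is the exponential growth rate, per site, of the number of legal labelings of a large cube. For $d\geq 2$ this number rarely has a known closed form, and a standard way to approximate it is to drop a dimension. The legal labelings of the slab $\Z^{d-1}\times\{1,\ldots,n\}$ form a $\Z^{d-1}$ SFT, whose entropy we call $h_n$. One always has $h_n/n\to h$. The differences $h_{n+1}-h_n$ are often far better approximations, but they need not converge.

The best known example is the hard square shift, in which the letters are $0$ and $1$ and no two $1$s are adjacent. Pavlov \cite{Pav} proved that for $d=2$ its differences converge to $h$ at least exponentially fast, and he constructed a block gluing SFT for which they have no limit. He asked for explicit constants, for an extension to other SFTs, and for an extension to hard square shifts with $d>2$. Marcus and Pavlov \cite{MP} treated a class of $\Z^2$ Gibbs states satisfying a disagreement percolation condition. The cavity method of Gamarnik and Katz \cite{GK} applies in any dimension under strong spatial mixing. All of these arguments need the system to forget its boundary conditions. For the hard square shift this is not known when $d=3$, and it is false when $d$ is large, by a theorem of Galvin and Kahn \cite{GaK}.

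Our first result replaces mixing by symmetry. A hom-shift \cite{Ch} is a nearest neighbor SFT with one symmetric adjacency rule, used in all $d$ directions. Hard square shifts and proper colorings are examples. We also allow weights (Definition~\ref{model}), which covers the hard-core model at every activity and the Potts model at every temperature.

\begin{theorem}\label{main}
Let $d\geq2$. For every $\Z^d$ hom-shift, and more generally for every isotropic model, $\lim_{n\to\infty}(h_{n+1}-h_n)=h$, and $h_n-nh$ converges. For all $n\geq 2$,
\[
-\frac{h_1-h}{n}\ \leq\ h_{n+1}-h_n-h\ \leq\ \frac{h_1-h}{n-1}.
\]
\end{theorem}

We show in Section~\ref{counter} that the lower bound cannot be improved for any $n$. For the hard square shift in any dimension, $h_1\leq\ln\frac{1+\sqrt5}{2}$ and $h\geq\frac12\ln2$, so the error is less than $\frac{1}{7(n-1)}$. Our second result gives exponential rates for this shift.

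\begin{theorem}\label{expo}
Consider the $\Z^d$ hard square shift.

{\rm (i)} If $d=2$, then $|h_{n+1}-h_n-h|\leq(5/8)^n$ for all $n\geq1$.

{\rm (ii)} There is $d_0$ such that for every $d\geq d_0$ there are $C,c>0$ with $|h_{n+1}-h_n-h|\leq Ce^{-cn}$ for all $n\geq 1$.
\end{theorem}

For $3\leq d<d_0$ we do not obtain an exponential rate, only the bound of Theorem~\ref{main}.

Reflections in coordinate hyperplanes are a classical source of entropy bounds (\cite{E}, \cite{CW}, \cite{Fr}, and recently \cite{Bui}). They control slabs of odd height, but bound those of even height from one side only. The new step in Theorem~\ref{main} is the inequality $nh_n\leq(n-1)h_{n+1}+h_1$. It combines reflection in diagonal lines, familiar from \cite{MM}, with an entropy argument of the kind used for homomorphism counts in \cite{KR}. Theorem~\ref{expo}(i) is a quantitative application of known methods: the telescoping of \cite{GK}, Weitz's recursion \cite{We}, and a potential function as in \cite{SSSY}. Theorem~\ref{expo}(ii) uses Theorem~\ref{main} to carry a contour estimate from $\Z^d$ into a slab. The contour estimate is a version of those in \cite{GaK} and \cite{PS}, which build on work of Sapozhenko \cite{Sa}. We derive the version we need from a result of Feldheim and Spinka \cite{FS}.

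\section{Definitions}

We write $[a,b]=\{a,\ldots,b\}$. The \textbf{height} of a site of $\Z^d$ is its last coordinate. Distance means graph distance, but diameters are measured in the $\ell^\infty$ norm.

\begin{definition}\label{model}
An \textbf{isotropic model} consists of a finite alphabet $A$, a function $\lambda:A\to(0,\infty)$, and a symmetric function $W:A\times A\to[0,1]$ which is not identically zero. For finite $S\subset\Z^d$ and $x\in A^S$, set
\[
w(x)=\prod_{v\in S}\lambda(x_v)\prod_{\{u,v\}\subset S\text{ adjacent}}W(x_u,x_v),\qquad Z(S)=\sum_{x\in A^S}w(x),
\]
\[
h_n=\lim_{m\to\infty}\frac{\ln Z([1,m]^{d-1}\times[1,n])}{m^{d-1}},\qquad h=\lim_{m\to\infty}\frac{\ln Z([1,m]^d)}{m^d}.
\]
The model is a \textbf{hom-shift} if $\lambda\equiv1$ and $W$ takes values in $\{0,1\}$.
\end{definition}

Checkerboard configurations show that $\ln Z(S)\geq -C|S|$, and $Z(S\cup S')\leq Z(S)Z(S')$ for disjoint $S,S'$. By the multivariate Fekete lemma \cite{Cap}, the limits exist, equal the corresponding infima, and do not depend on how the side lengths grow. In particular
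\[
a_n:=h_n-nh\geq0\qquad\text{and}\qquad a_n/n\to0.
\]
For hom-shifts, $h$ and $h_n$ are the topological entropies from the introduction \cite{Fr}. We identify a hard square configuration with its set of $1$s, which is an independent set.

The remaining definitions are needed only for Theorem~\ref{expo}. A site is \textbf{even} or \textbf{odd} according to the sum of its coordinates. For $S\subset\Z^d$, let $\Nb(S)$ be the set of neighbors of sites of $S$, and let $S^+=S\cup\Nb(S)$. Let $\partial S$ be the set of edges with exactly one endpoint in $S$, let $\Gamma(S)$ be the set of endpoints of these edges, and let $\Theta(S)=\Gamma(S)^+$. A set is \textbf{$r$-linked} if any two of its sites are joined within it by steps of length at most $r$.

\begin{definition}
A set $S$ is \textbf{odd} if it contains all neighbors of each of its even sites; \textbf{even} sets are defined symmetrically. A set is \textbf{regular} if neither it nor its complement has an isolated site.
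\end{definition}

\begin{definition}
A \textbf{$t$-approximation} is a pair $(I,O)$ of disjoint sets, $I$ odd and $O$ even, such that the graph induced on $\Z^d\setminus(I\cup O)$ has all degrees between $1$ and $t$. It \textbf{approximates} $S$ if $I\subset S$ and $O\cap S=\varnothing$.
\end{definition}

\section{Some preliminaries}

We start with the classical consequence of reflection in a horizontal hyperplane.

\begin{lemma}\label{cs}
For every isotropic model, $a_1\geq a_3\geq a_5\geq\cdots$.
\end{lemma}

\begin{proof}
For a configuration $\omega$ on $[1,m]^{d-1}$, let $u_j(\omega)$ be the total weight contributed by $j$ further layers placed on top of $\omega$. As $W$ is symmetric,
\[
Z([1,m]^{d-1}\times[1,j+k+1])=\sum_\omega w(\omega)u_j(\omega)u_k(\omega).
\]
The Cauchy--Schwarz inequality gives $2h_{j+k+1}\leq h_{2j+1}+h_{2k+1}$. Taking $k=j+2$ shows that $a_1,a_3,\ldots$ is convex. A convex sequence which is $o(n)$ is nonincreasing.
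\end{proof}

Next let $d=2$, and let $x$ be a random configuration on a subset of $\Z^2$, all of whose finite restrictions have positive weight almost surely. With $H$ denoting Shannon entropy, define for finite sets
\[
F(S)=H(x_S)+\E\ln w(x_S),\qquad \phi(S,S')=F(S\cup S')-\tfrac12F(S)-\tfrac12F(S').
\]
Adding one site to $S$ changes $F(S)$ by a bounded amount. If no edge joins $S\setminus S'$ to $S'\setminus S$, then submodularity of entropy gives
\begin{equation}\label{sub}
F(S\cup S')\leq F(S)+F(S')-F(S\cap S').
\end{equation}
Consequently, if $S_0,\ldots,S_M$ are disjoint and only consecutive ones are joined by edges, then
\begin{equation}\label{chain}
F(S_0\cup\cdots\cup S_M)\leq\sum_{i=1}^{M}\phi(S_{i-1},S_i)+\tfrac12F(S_0)+\tfrac12F(S_M),
\end{equation}
with equality if $x_{S_0},\ldots,x_{S_M}$ is a Markov chain.

\begin{lemma}\label{jensen}
If $C$ is a vertical interval of $k$ sites and $C'=C+(1,0)$, then $\phi(C,C')\leq h_k$. Also $\phi(\{u\},\{u'\})\leq h_1$ for any adjacent sites $u,u'$.
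\end{lemma}

\begin{proof}
The symmetric matrix $T(\omega,\omega')=\sqrt{w(\omega)w(\omega')}\prod_iW(\omega_i,\omega'_i)$ has norm $e^{h_k}$. Let $p$, $p'$ and $q$ be the laws of $x_C$, $x_{C'}$ and the pair. By Jensen's inequality,
\[
\phi(C,C')=\E\ln\frac{T(x_C,x_{C'})\sqrt{p(x_C)p'(x_{C'})}}{q(x_C,x_{C'})}\leq\ln\langle\sqrt p,T\sqrt{p'}\rangle\leq h_k.
\]
The second claim is the case $k=1$, since $W$ is the same in both directions.
\end{proof}

We now collect the tools for Theorem~\ref{expo}(ii). The first is due to Feldheim and Spinka.

\begin{theorem}[{\cite[Lemma 1.3 and Proposition 4.3]{FS}}]\label{approx}
Let $d\geq2$.

{\rm (a)} If $S$ is a finite odd set, then $|\{v\in S: v+e_1\notin S\}|=|\partial S|/2d$.

{\rm (b)} There is an absolute constant $C$ with the following property. For all integers $b,r\geq1$ and $1\leq t<2d$, there is a family of at most
\[
\exp\Big(Cbr\big(\tfrac{\ln d}{d}\big)^{3/2}+\tfrac{Cb\ln d}{dt}\Big)
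\]
$t$-approximations which contains an approximation of every finite regular odd set $S$ such that $|\partial S|=b$, $S$ is within distance $r$ of the origin, and both $S$ and its complement are $r$-linked.
\end{theorem}

The second is the chessboard estimate \cite{FILS} (see also \cite{Bi}). Let $\T=(\Z/m\Z)^{d-1}$ and $N=m^{d-1}$.

\begin{theorem}\label{chess}
Let $\nu$ be the uniform measure on independent sets of $\T\times J$, where $J$ is a finite interval, and suppose $2L$ divides $m$. Tile $\T\times J$ by translates of the column $[0,L]^{d-1}\times J$, with neighboring columns sharing a face. For each column $\alpha$ let $E_\alpha$ be an event depending only on $\alpha$. Let $E_\alpha^*$ be the intersection of all its images under repeated reflection in the vertical faces of the columns. Then $\nu(\bigcap_\alpha E_\alpha)\leq\prod_\alpha\nu(E_\alpha^*)^{L^{d-1}/N}$.
\end{theorem}

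Let $Z_{m,n}$ count the independent sets of $\T\times[1,n]$, and $Z'_{m,n}$ those of $[1,m]^{d-1}\times[1,n]$. Subadditivity and tiling with empty corridors give $\ln Z'_{m-1,n}\leq Nh_n\leq\ln Z'_{m,n}$. Also $Z'_{m-1,n}\leq Z_{m,n}\leq Z'_{m,n}\leq2^{dnN/m}Z'_{m-1,n}$. Hence
\begin{equation}\label{size}
|\ln Z_{m,n}-Nh_n|\leq dnN/m,\qquad|\ln Z'_{m,n}-Nh_n|\leq dnN/m.
\end{equation}

The last tool is topological, and rests on a standard connectivity argument (see \cite{Ti}).

\begin{lemma}\label{topo}
Let $s\geq 1$, $\Sigma=\Z^{d-1}\times[-20s,20s]$ and $K\subset\Z^d$. Suppose every connected subset of $\Theta(K)\cap\Sigma$ has diameter less than $s$. Then $K^+\cap\Sigma$ and $\Sigma\setminus K$ do not both contain connected sets of diameter at least $3s$.
\end{lemma}

\begin{proof}
Let $U$ be a component of $K^+\cap\Sigma$ of diameter at least $3s$, and let $D$ be a component of $\Sigma\setminus U$. Both $D$ and $\Sigma\setminus D$ are connected. Let $\gamma_D$ be the set of endpoints of the edges between them, so that $\gamma_D\subset\Theta(K)$.

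The set $\gamma_D$ is connected. Otherwise these edges split into two nonempty classes, with no unit square containing an edge of each. Each class then meets every unit square of $\Sigma$, and hence every cycle, in an even number of edges. But some cycle uses exactly one edge from each class.

So $\gamma_D$ lies in a cube of diameter $s-1$. The rest of $\Sigma$ is connected, so either $D$ or $\Sigma\setminus D$ lies in this cube. Since $U$ is too large, it is $D$.

Now let $B\subset\Sigma\setminus K$ be connected. The union of $B\cap U$ and the sets $\gamma_D$ with $D\cap B\neq\varnothing$ is a connected subset of $\Theta(K)\cap\Sigma$. Every site of $B$ is within $\ell^\infty$ distance $s-1$ of it. Thus $B$ has diameter less than $3s$.
\end{proof}

\section{Main body}

We begin with the inequality that compares consecutive heights. Its proof measures one staircase-shaped region in two ways, by diagonals of length $n$ and by columns of length $n+1$.

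\begin{lemma}\label{stair}
For every isotropic model with $d\geq2$ and every $n\geq1$,
\[
nh_n\leq(n-1)h_{n+1}+h_1.
\]
\end{lemma}

\begin{proof}
First let $d=2$. Cut the strip of height $n$ into slices of the form $\{v+(i-1)(-1,1):1\leq i\leq n\}$. The transfer matrix from one slice to the next is
\[
D(y,y')=\prod_{i=1}^n\sqrt{\lambda(y_i)\lambda(y'_i)}\,W(y_i,y_i')\prod_{i=1}^{n-1}W(y_i,y'_{i+1}).
\]
A long parallelogram differs from a rectangle in a bounded number of sites, so $D$ has spectral radius $e^{h_n}$. Restrict $D$ to an irreducible block with this spectral radius, and let $f$ be its right Perron vector. The stationary Markov chain $(Y_i)$ with transition probabilities $e^{-h_n}D(y,y')f(y')/f(y)$ satisfies
\begin{equation}\label{parry}
H(Y_1\mid Y_0)+\E\ln D(Y_0,Y_1)=h_n.
\end{equation}

Let $\gamma$ be the bi-infinite lattice path which, for each $j\in\Z$, takes $n$ steps east from $(jn-1,j)$ to $(jn+n-1,j)$ and then one step north. Attach a slice to each site $v$ of $\gamma$. These slices partition the staircase
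\[
\Omega=\bigcup_{j\in\Z}R_j,\qquad R_j=[jn,jn+n-1]\times[j,j+n].
\]
Indeed, they are disjoint and lie in $\Omega$, and both they and $\Omega$ have $n(n+1)$ sites per period $(n,1)$.

Across an east step, consecutive slices $y,y'$ interact through $D(y,y')$. Across a north step they interact through $D(y',y)$; here we use that $W$ is symmetric and the same in both directions. Let $x$ be the random configuration on $\Omega$ whose slices form a Markov chain, each with the law of $Y_0$, using the transitions of $(Y_i)$ at east steps and those of its time reversal at north steps. By \eqref{parry}, $\phi=h_n$ for every pair of consecutive slices. The equality case of \eqref{chain} therefore gives, as $M\to\infty$,
\begin{equation}\label{diag}
F(R_1\cup\cdots\cup R_M)=M(n+1)h_n+O(1).
\end{equation}

Now cut $\Omega$ into columns. Inside each $R_j$ there are $n-1$ pairs of consecutive columns, and each has $\phi\leq h_{n+1}$ by Lemma~\ref{jensen}. Let $C$ be the last column of $R_j$ and $C'$ the first column of $R_{j+1}$. Remove the bottom site $u$ of $C$ and the top site of $C'$, leaving aligned columns $C_0,C_0'$ of height $n$. Two applications of \eqref{sub} give
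\[
\phi(C,C')\leq\phi(C_0,C_0')+\tfrac12\big(F(C)-F(C_0)\big)+\tfrac12\big(F(C')-F(C_0')\big).
\]
Let $u'$ be the site above $u$. Both $u$ and $u'$ are the first sites of their slices, so $x_u$ and $x_{u'}$ have the same law. By \eqref{sub} and Lemma~\ref{jensen},
\[
F(C)-F(C_0)\leq F(\{u,u'\})-F(\{u'\})=\phi(\{u\},\{u'\})\leq h_1.
\]
The top two sites of $C'$ are both the last sites of their slices, so likewise $F(C')-F(C_0')\leq h_1$. Hence $\phi(C,C')\leq h_n+h_1$, and \eqref{chain} gives
\[
F(R_1\cup\cdots\cup R_M)\leq M\big((n-1)h_{n+1}+h_n+h_1\big)+O(1).
\]
Comparing with \eqref{diag} proves the lemma for $d=2$.

For $d>2$, take as letters the configurations of positive weight on $[1,m]^{d-2}$, with $\lambda'(\omega)=w(\omega)$ and $W'(\omega,\omega')=\prod_vW(\omega_v,\omega'_v)$. This is an isotropic model on $\Z^2$, and its strip quantities, divided by $m^{d-2}$, tend to the $h_k$ as $m\to\infty$. Apply the planar case and pass to the limit.
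\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Note that $h_{n+1}-h_n-h=a_{n+1}-a_n$. Lemma~\ref{stair} says that $na_n\leq(n-1)a_{n+1}+a_1$, so
\[
n(a_{n+1}-a_n)\geq a_{n+1}-a_1\geq-a_1.
\]
This is the lower bound, and it holds for all $n\geq1$. For even $n$, Lemma~\ref{cs} and the lower bound give
\[
a_{n+1}-a_n\leq a_{n-1}-a_n\leq \frac{a_1}{n-1}.
\]
For odd $n$, the inequality $2a_{n+1}\leq a_n+a_{n+2}$ from the proof of Lemma~\ref{cs} gives $a_{n+1}-a_n\leq0$. Finally, the odd terms of $(a_n)$ converge by Lemma~\ref{cs}, and $a_{n+1}-a_n\to0$, so the whole sequence converges.
\end{proof}

For the rest of this section we consider the hard square shift, starting in the plane.

\begin{proof}[Proof of Theorem~\ref{expo}{\rm (i)}]
For finite $G\subset\Z^2$ and $v\in G$, let $p(G,v)\leq\frac12$ be the probability that $v$ belongs to a uniform independent set of $G$. Put $\varphi=-\ln(1-p)=\ln Z(G)-\ln Z(G\setminus\{v\})$. List the neighbors $v_1,\ldots,v_k$ of $v$ in $G$ using a fixed order of the four directions. Telescoping gives Weitz's recursion
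\begin{equation}\label{rec}
\frac{p(G,v)}{1-p(G,v)}=\prod_{i=1}^k\big(1-p(G\setminus\{v,v_1,\ldots,v_{i-1}\},v_i)\big).
\end{equation}
With $G_{i,n}=([1,m]\times[1,n])\cup([1,i]\times\{0\})$, we also have
\[
\ln Z([1,m]\times[0,n])-\ln Z([1,m]\times[1,n])=\sum_{i=1}^m\varphi(G_{i,n},(i,0)).
\]
It is enough to show that $\varphi(G_{i,n},(i,0))$ and $\varphi(G_{i,n'},(i,0))$ differ by at most $(5/8)^n$ for all $m$, $i$ and $n'>n$. We can then divide by $m$, let $m\to\infty$, and let $n'\to\infty$ using Theorem~\ref{main}.

Iterate \eqref{rec} for $G_{i,n'}$, stopping whenever a site of height $n+1$ is reached. This produces a finite tree whose branches are self-avoiding walks, and in which each node has at most three children. Call the nodes of height $n+1$ terminal. Replace the value $p^*$ at each terminal node by $\theta^2p^*$, and compute the other values $p_v$ from \eqref{rec}. As $\theta$ goes from $0$ to $1$, the value at the root moves from that for $G_{i,n}$ to that for $G_{i,n'}$.

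For $\theta>0$ let $g_v=(d\varphi_v/d\theta)^2/p_v$. At a terminal node,
\[
g_v=\frac{4p^*}{(1-\theta^2p^*)^2}\leq2(1+\theta^2)^2.
\]
At any other node $d\varphi_v/d\theta=-p_v\sum_cd\varphi_c/d\theta$, where $c$ runs over the children. By Cauchy--Schwarz, $g_v\leq p_v(\sum_cp_c)(\sum_cg_c)$. With $u=1-\frac13\sum_cp_c$, the AM--GM inequality gives
\[
p_v\sum_cp_c\leq\frac{3(1-u)u^3}{1+u^3}\leq0.23,
\]
where the last step holds because $u^3(2.77-3u)\leq(2.77/4)^4<0.23$. So $g_v\leq0.23\sum_cg_c$.

Let $\beta=25/64$. By induction from the leaves, a node of height $y$ satisfies $g_v\leq2(1+\theta^2)^2\kappa\beta^{n+1-y}$, where $\kappa=1$, $0.85$ or $0.5$ according as the last step was up, sideways or down. The inductive step is the three inequalities
\[
0.23(\beta^{-1}+1.7)\leq1,\qquad0.23(\beta^{-1}+0.85+0.5\beta)\leq0.85,\qquad0.23(1.7+0.5\beta)\leq0.5.
\]
The root can only step up or left, so it satisfies the bound with $\kappa=1$. At the root, therefore, $|d\varphi/d\theta|\leq\sqrt{g/2}\leq(1+\theta^2)(5/8)^{n+1}$. The integral of this over $[0,1]$ is less than $(5/8)^n$.
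\end{proof}

We turn to high dimensions. The plan is to show that interfaces between the even and odd phases are rare, first in a box and then in the middle of a slab. This makes the law of the middle layer insensitive to the height of the slab.

For an independent set $x\subset\Z^d$, let $K(x)$ consist of the odd sites with a neighbor in $x$, together with the even sites all of whose neighbors are of this kind. This is a regular odd set. It contains $\{v\}^+$ for every even $v\in x$, and it is disjoint from $\{v\}^+$ for every odd $v\in x$. In particular, $x$ is disjoint from $\Gamma(K(x))$.

\begin{definition}
A \textbf{contour} is a regular odd set $G$, finite or cofinite, for which $\Theta(G)$ is nonempty and connected. We say that $x$ \textbf{carries} $G$ if

{\rm (C1)} $x\cap\Gamma(G)=\varnothing$, and

{\rm (C2)} every site of $G\cap\Gamma(G)$ has a neighbor in $x\cap G$.

\noindent Let $\xi$ contain each even site independently with probability $\frac12$, and set
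\[
\psi(G)=2^{-|\partial G|/2d}\,\mathbb P\big(\xi\text{ satisfies {\rm (C2)}}\big).
\]
\end{definition}

\begin{lemma}\label{decomp}
If $x$ is a finite independent set, then every component of $\Theta(K(x))$ equals $\Theta(G)$ for a contour $G$ carried by $x$.
\end{lemma}

\begin{proof}
Let $K=K(x)$, and let $\Theta_0$ be a component. The edges of $\partial K$ inside $\Theta_0$ meet every unit square an even number of times. So they form the boundary of a set $G$, unique up to complementation, which is finite or cofinite. An edge inside $\Theta_0$ lies in $\partial G$ exactly when it lies in $\partial K$. As $\Theta_0$ is connected, we may choose $G$ to agree with $K$ on $\Theta_0=\Theta(G)$. Oddness, regularity, (C1) and (C2) concern only sites of $\Theta(G)$, and they hold for $K$.
\end{proof}

\begin{lemma}\label{shift}
Let $G_1,\ldots,G_k$ be contours for which the sets $\Theta(G_i)$ are disjoint and lie in a box $\Lambda$. A uniform independent set of $\Lambda$ carries all of them with probability at most $\prod_i\psi(G_i)$.
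\end{lemma}

\begin{proof}
Let $S_i\subset\Lambda$ be whichever of $G_i$ and its complement is finite. Each $\Theta(G_j)$ with $j\neq i$ lies either inside or outside $S_i$. If it lies inside, then $S_j$ has a smaller maximal first coordinate than $S_i$. So some $S=S_i$ is disjoint from all the other $\Theta(G_j)$.

Suppose $x$ satisfies (C1) for every $G_j$. Define $x'$ to agree with $x$ outside $S$, to contain $v$ exactly when $v+e_1\in x$ if $v,v+e_1\in S$, and to be arbitrary on $B=\{v\in S:v+e_1\notin S\}$. Then $x'$ is independent. Indeed, the outer neighbors of $S$ are empty, and the sites of $B$ all have the same parity. Moreover, if $u\in S\setminus B$ is adjacent to $v\in B$, then $u+e_1\in\Gamma(S)$, so $u\notin x'$.

The set $x'$ still satisfies (C1) for all $j\neq i$. It determines both $x$ and the choice made on $B$, since sites $v\in S$ with $v-e_1\notin S$ are not in $x$. By Theorem~\ref{approx}(a), translated by $e_1$ if $S$ is even, $|B|=|\partial G_i|/2d$. By induction, (C1) holds for all the contours with probability at most $\prod_j2^{-|\partial G_j|/2d}$.

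Condition on this event and on the odd sites of $x$. The even sites are then independent, and each is either forced to be empty or a fair coin. The events (C2) are increasing and depend on disjoint sets of even sites, which gives the remaining factors.
\end{proof}

The next lemma is the only place where $d$ has to be large.

\begin{lemma}\label{sum}
There is $d_0$ such that for each $d\geq d_0$ there are $\kappa>0$ and $M<\infty$ with
\[
\sum_{G:\,v\in\Theta(G)}\psi(G)e^{\kappa|\partial G|}\leq M\qquad\text{for all }v\in\Z^d.
\]
\end{lemma}

\begin{proof}
Let $t=\lceil\sqrt d\rceil$ and $\delta=(\ln d)^{-2}$. Consider the contours with $v\in\Theta(G)$ and $|\partial G|=2d\tau$; here $\tau$ is an integer by Theorem~\ref{approx}(a). Every site of the connected set $\Theta(G)$ is within distance $2$ of both $G$ and its complement, so both sets are $5$-linked. Apply Theorem~\ref{approx}(b) with $r=5$ to a translate of $G$ or of its complement, whichever is finite. In the second case, translate by an odd vector and exchange $I$ and $O$ afterwards. We find that our contours are approximated by a family of at most $2\exp(C\tau d^{-1/2}\ln^{3/2}d)$ $t$-approximations.

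Fix one of these, $(I,O)$, and let $Q=\Z^d\setminus(I\cup O)$. For a contour $G$ that it approximates, let $D_1$ be the set of odd sites of $Q\cap G$, and $D_2$ the set of even sites of $Q\setminus G$. Since $G$ is regular and odd, it is determined by its odd sites, and hence by $D_1$.

An odd site of $Q$ has no neighbor in $I$, so it has at least $2d-t$ neighbors in $O$. Similarly, an even site of $Q$ has at least $2d-t$ neighbors in $I$. Counting edges of $\partial G$ gives
\[
|D_1|+|D_2|\leq\frac{2d\tau}{2d-t}\leq(1+t/d)\tau.
\]
Because $G$ is odd, every edge inside $Q$ has an endpoint in $D_1\cup D_2$. Thus $|Q|\leq4t\tau$.

There are at most $(4et/\delta)^{\delta\tau}$ contours with $|D_1|\leq\delta\tau$. For large $d$ this is at most $2^{\tau/2}$, so the sum of $\psi$ over them is at most $2^{-\tau/2}$.

For the others, consider the event that $\xi$ satisfies (C2) for $G$ and misses $D_2$. Its probability is $2^{\tau-|D_2|}\psi(G)$. On this event we claim that $D_1=Q\cap\Nb(\xi\cap Q)$. Indeed $\xi\cap Q\subset G$, which gives one inclusion. Conversely, a site of $D_1$ lies in $G\cap\Gamma(G)$, and all of its neighbors in $G$ lie in $Q$. So these events are disjoint for distinct $G$, and $\sum_G2^{\tau-|D_2|}\psi(G)\leq1$. If $|D_1|>\delta\tau$, then $\tau-|D_2|\geq(\delta-t/d)\tau\geq\delta\tau/2$ for large $d$. These contours therefore contribute at most $2^{-\delta\tau/2}$.

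Summing over the approximations, the total of $\psi$ for a given $\tau$ is at most $4\cdot2^{-\delta\tau/4}$ once $d\geq d_0$. Take $\kappa=\delta\ln2/(16d)$ and sum over $\tau$.
\end{proof}

From now on fix $d\geq d_0$. Constants may depend on $d$. Let $\ell\geq4$ be even, and let $L=4\ell$. For $z\in\Z^d$, call the block $\ell z+[-2\ell,2\ell]^d$ \textbf{bad} if $\Theta(K(x))\cap(\ell z+[-\ell,\ell]^d)$ contains a connected set of at least $\ell/2$ sites. This event depends only on the sites of the block. Reflections in hyperplanes of sites preserve parity, so the event is invariant under the coordinate reflections of the block.

\begin{lemma}\label{blocks}
For every $\epsilon>0$ there is $\ell$ with the following property. If a box $\Lambda$ is tiled by $k$ blocks, and $\Lambda'=\Lambda+[-3,3]^d$, then at most $\epsilon^kZ(\Lambda')$ independent sets of $\Lambda$ make all $k$ blocks bad.
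\end{lemma}

\begin{proof}
Given such an $x$, choose a site $v_i$ from a witnessing connected set in each block. There are at most $(2\ell+1)^{dk}$ possibilities. By Lemma~\ref{decomp}, the components of $\Theta(K(x))$ containing these sites come from contours carried by $x$. These components lie in $\Lambda'$ and contain at least $k\ell/2$ sites in all. As $|\Theta(G)|\leq(4d+2)|\partial G|$, the contours have at least $k\ell/(8d+4)$ boundary edges in all. Assign each contour to the first $v_i$ in its component. Lemma~\ref{shift}, applied in $\Lambda'$, and Lemma~\ref{sum} bound the number of such $x$ by
\[
\Big((2\ell+1)^d(1+M)e^{-\kappa\ell/(8d+4)}\Big)^kZ(\Lambda').
\]
Take $\ell$ large.
\end{proof}

Fix $\epsilon$ with $2\epsilon=(3^de)^{-4^d}$, and fix a corresponding $\ell$. For large $n$ let
\[
s=\lfloor n/100\rfloor,\qquad p=\lfloor s/\ell\rfloor,
\]
and let $m$ be the least multiple of $2L$ with $N=m^{d-1}\geq e^{p/4}$. Note that $m$ is exponentially large in $n$. Let $j,k$ be any integers within $2$ of $n/2$, and let $\nu=\nu_{j,k}$ be the uniform measure on independent sets of $\T\times[-j,k]$. We regard these as periodic subsets of $\Z^d$. Let $\Sigma$ be as in Lemma~\ref{topo}, and let $\mathcal L$ be the event that $\Theta(K(x))\cap\Sigma$ contains a connected set of diameter at least $s$.

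\begin{lemma}\label{slab}
For large $n$, $\nu(\mathcal L)\leq nNe^{-p}$.
\end{lemma}

\begin{proof}
Let $T$ be the $0$-$1$ transfer matrix between layers $\T$. Let $B(\omega,\omega')$ count the independent sets of $\T\times[0,L]$, with bottom layer $\omega$ and top layer $\omega'$, for which all $N/L^{d-1}$ blocks of a fixed tiling are bad. Both matrices are symmetric and nonnegative, so their norms are the growth rates of $\langle1,T^i1\rangle$ and $\langle1,B^i1\rangle$. Unroll $\T\times[0,iL]$ to the box $[0,m]^{d-1}\times[0,iL]$. Then \eqref{size} and Lemma~\ref{blocks} give
\[
\ln\|T\|\leq Nh+CN/m,\qquad\ln\|B\|\leq L(Nh+CN/m)+\frac{N}{L^{d-1}}\ln\epsilon.
\]

Consider $q\geq1$ full layers of blocks from one tiling, all at heights in $[-21s,21s]$. Put $n'=j+k+1$ and $u=T^s1$. The number of configurations for which all these blocks are bad is $\langle u,Pu\rangle$, where $P$ is a product of $q$ factors $B$ and $n'-2s-1-qL$ factors $T$. Since $\|u\|^2=Z_{m,2s+1}$, it follows from \eqref{size} that their probability is at most
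\[
\exp\big(N(a_{2s+1}-a_{n'}+Cn/m)\big)\,\epsilon^{qN/L^{d-1}}.
\]
By Theorem~\ref{main} the sequence $(a_n)$ converges, so $a_{2s+1}-a_{n'}+Cn/m\to0$. For large $n$, the probability raised to the power $L^{d-1}/N$ is therefore at most $(2\epsilon)^q$. By Theorem~\ref{chess}, any $q$ distinct blocks of one tiling of the slab, at these heights, are all bad with probability at most $(2\epsilon)^q$.

On $\mathcal L$, take a path of diameter at least $s$ in $\Theta(K(x))\cap\Sigma$, and round each of its sites to a nearest point $\ell z$. The corresponding blocks are bad. Their indices $z$ contain a self-avoiding sequence of $p$ points with steps of $\ell^\infty$ length $1$. Up to periodicity there are at most $nN3^{dp}$ such sequences. In each, at least $p/4^d$ indices are congruent modulo $4$. The corresponding blocks belong to one tiling, and they remain distinct in the slab because $p<m/\ell$. Hence $\nu(\mathcal L)\leq nN3^{dp}(2\epsilon)^{p/4^d}=nNe^{-p}$.
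\end{proof}

\begin{lemma}\label{middle}
There is a probability measure $\pi$ on independent sets of $\T$, depending on $n$ but not on $j,k$, with the following property. For each $j,k$ there is an event $E$ with $\nu(E)\geq\frac12$ such that the law of the layer at height $0$ under $\nu(\,\cdot\mid E)$ is within total variation distance $o(1)$ of $\pi$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the event that some $2$-linked set of odd sites of $x$ joins a height in $[-1,1]$ to a height outside $[-5s,5s]$. Let $\mathcal O'$ be the same event for even sites. On $\mathcal O$ the set $\Sigma\setminus K(x)$ contains a connected set of diameter at least $3s$. On $\mathcal O'$ the set $\Sigma\cap K(x)$ does.

Consider the planar square $[0,3s]\times\{0\}^{d-2}\times[10s,13s]$. Let $E_1$ and $E_2$ be the events that its intersection with $K(x)^+$, respectively with the complement of $K(x)$, contains a connected set of diameter $3s$. By planar duality, one of them always occurs. By Lemma~\ref{topo}, $E_1\cap\mathcal O$ and $E_2\cap\mathcal O'$ are contained in $\mathcal L$. If $\nu(E_1)\geq\frac12$, let $E=E_1$. Otherwise let $E$ be the translate of $E_2$ by $e_1$; this translation preserves $\nu$ and exchanges $\mathcal O$ and $\mathcal O'$. In both cases $\nu(E)\geq\frac12$, the event $E$ depends only on heights at least $10s-3$, and $\nu(\mathcal O\mid E)\leq2\nu(\mathcal L)$.

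Let $V$ be the set of odd sites of $\T\times[-5s,5s]$. Let $\rho$ be the probability measure on subsets $S\subset V$ proportional to $2^{-|\Nb(S)|}$. Since $|\Nb(S)|$ is submodular, $\rho$ satisfies the FKG lattice condition, so increasing functions are positively correlated under $\rho$ \cite{FKG}. Define $\pi$ by sampling $S$ from $\rho$, keeping its sites of height $0$, and adding each even site of height $0$ outside $\Nb(S)$ independently with probability $\frac12$.

Condition on the set $S_0$ of odd sites of $x$ outside $V$, and on the even sites at heights outside $[-5s-1,5s+1]$. This determines whether $E$ occurs. Summing over the remaining even sites shows that $S=x\cap V$ has law proportional to $\rho(S)2^{|\Nb(S)\cap\Nb(S_0)|}$. The second factor is increasing, so $S$ stochastically dominates $\rho$.

Condition further on the union $S_1$ of the $2$-linked components of odd sites of $x$ which meet $S_0$. Then $S\setminus S_1$ has the law $\rho$ conditioned to stay at distance more than $2$ from $S_1$. This is a decreasing event, so $S\setminus S_1$ is dominated by $\rho$.

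Both dominations therefore hold under $\nu(\,\cdot\mid E)$. Couple $S$ with a sample $S'\subset S$ of $\rho$, and let $J=\T\times[-1,1]$. Then
\[
\mathbb P(S\cap J\neq S'\cap J)\leq\E|S\cap J|-\E|S'\cap J|\leq\E|S_1\cap J|\leq3N\nu(\mathcal O\mid E).
\]
By Lemma~\ref{slab} this is at most $6nN^2e^{-p}$, which tends to $0$. Given $S$ and $E$, the even sites of height $0$ outside $\Nb(S)$ are independent fair coins, as in the definition of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expo}{\rm (ii)}]
Let $\pi_{j,k}$ be the law of the layer at height $0$ under $\nu_{j,k}$. With $u_j=T^j1$ we have
\[
\pi_{j,k}(\omega)=\frac{u_j(\omega)u_k(\omega)}{Z_{m,j+k+1}}.
\]
By Lemma~\ref{middle}, the set where $\pi_{j,k}<\frac14\pi$ has $\pi$-measure $o(1)$. By Markov's inequality, the set where $\pi_{j,k}>8\pi$ has $\pi$-measure at most $\frac18$.

Take $j=\lfloor n/2\rfloor-1$ and $k=\lceil n/2\rceil-1$. For large $n$ there is then an $\omega$ with $\pi(\omega)>0$ at which all four of $\pi_{j,k}$, $\pi_{j+1,k}$, $\pi_{j,k+1}$ and $\pi_{j+1,k+1}$ lie between $\frac14\pi(\omega)$ and $8\pi(\omega)$. Hence
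\[
\frac{Z_{m,n-1}Z_{m,n+1}}{Z_{m,n}^2}=\frac{\pi_{j+1,k}(\omega)\,\pi_{j,k+1}(\omega)}{\pi_{j,k}(\omega)\,\pi_{j+1,k+1}(\omega)}
\]
lies between $2^{-10}$ and $2^{10}$. By \eqref{size},
\[
|h_{n+1}-2h_n+h_{n-1}|\leq\frac{10\ln2}{N}+\frac{4dn}{m},
\]
which is exponentially small in $n$. Since $h_{n+1}-h_n\to h$, summing over the tail completes the proof.
\end{proof}

\section{A counterexample}\label{counter}

One might hope that a better rate holds uniformly over hom-shifts. The following examples rule this out.

\begin{theorem}
For every $n\geq1$ and $\eta>0$ there is a $\Z^2$ hom-shift with $h_1>h$ and
\[
h_{n+1}-h_n-h\leq-(1-\eta)\frac{h_1-h}{n}.
\]
\end{theorem}

\begin{proof}
A hom-shift is specified by a graph on its alphabet. Let $G_M$ be a random graph on $M$ vertices with edge probability $\frac12$. For a fixed graph $F$ with $v$ vertices and $e$ edges, the number of homomorphisms from $F$ to $G_M$ is $\hom(F)=(1+o(1))M^v2^{-e}$ in probability. Let $P_k$ and $C_k$ denote paths and cycles on $k$ vertices. The transfer matrix $T$ of the strip of height $k$ satisfies
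\[
\frac{\hom(P_3\,\square\,P_k)}{\hom(P_k)}\leq\|T\|^2\qquad\text{and}\qquad\|T\|^4\leq\hom(C_4\,\square\,P_k).
\]
So we can choose graphs $G_M$ with $h_k=k\ln(M/4)+\ln2+o(1)$ for all $k\leq n+1$.

Take the disjoint union of $G_M$ with a complete graph, with loops, on $q=\lceil2^{1/(n+1)}M/4\rceil$ vertices. For the union, $h_k$ is the larger of the previous value and $k\ln q$. Thus the same formula for $h_k$ holds for $k\leq n+1$. Also $\ln q\leq h\leq h_{n+1}/(n+1)$, so $h=\ln(M/4)+\frac{\ln2}{n+1}+o(1)$. As $M\to\infty$,
\[
h_1-h\to\frac{n\ln2}{n+1}\qquad\text{and}\qquad h_{n+1}-h_n-h\to-\frac{\ln2}{n+1}.\qedhere
\]
\end{proof}

It is also essential in Theorem~\ref{main} that the same rule is used in every direction, as the integer symbols in the counterexample of \cite{Pav} already show. On the alphabet $\{0,1,2\}$, allow a horizontal pair when both letters or neither are $0$, and a vertical pair when exactly one is $0$. Both rules are symmetric, but $h_n=\lceil n/2\rceil\ln2$.

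\section{Questions}

The main gap left by our results is the range of intermediate dimensions.

\begin{question}
Is the convergence exponential for the $\Z^d$ hard square shift when $3\leq d<d_0$?
\end{question}

Our proof of Theorem~\ref{expo}(ii) works in any dimension in which the conclusion of Lemma~\ref{blocks} holds. That conclusion is a way of saying that the model is not critical, and we cannot verify it in this range.

\begin{question}
Is $h_{n+1}-h_n-h=O(n^{-2})$ for each fixed isotropic model on $\Z^2$?
\end{question}

The examples of Section~\ref{counter} depend on $n$, so they do not exclude this. One cannot expect more, since for the critical Ising model $h_n-nh$ approaches its limit with a correction of order $1/n$ (see \cite{BCN}).

\begin{question}
What is $\limsup_{n\to\infty}|h_{n+1}-h_n-h|^{1/n}$ for the $\Z^2$ hard square shift?
\end{question}

Theorem~\ref{expo}(i) bounds it by $5/8$. That argument ignores the cancellation between walks of even and odd length, and we do not expect it to be sharp.

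\begin{thebibliography}{99}
\bibitem{Bi} M. Biskup, Reflection positivity and phase transitions in lattice spin models, in \emph{Methods of Contemporary Mathematical Statistical Physics}, Lecture Notes in Math. 1970, Springer, 2009.
\bibitem{BCN} H. W. J. Bl\"ote, J. L. Cardy and M. P. Nightingale, Conformal invariance, the central charge, and universal finite-size amplitudes at criticality, \emph{Phys. Rev. Lett.} 56 (1986).
\bibitem{Bui} V. Bui, Explicit entropy bounds for symmetric nearest-neighbor subshifts, arXiv:2605.18164.
\bibitem{CW} N. J. Calkin and H. S. Wilf, The number of independent sets in a grid graph, \emph{SIAM J. Discrete Math.} 11 (1998).
\bibitem{Cap} S. Capobianco, Multidimensional cellular automata and generalization of Fekete's lemma, \emph{Discrete Math. Theor. Comput. Sci.} 10 (2008).
\bibitem{Ch} N. Chandgotia, Four-cycle free graphs, height functions, the pivot property and entropy minimality, \emph{Ergodic Theory Dynam. Systems} 37 (2017).
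\bibitem{E} K. Engel, On the Fibonacci number of an $m\times n$ lattice, \emph{Fibonacci Quart.} 28 (1990).
\bibitem{FS} O. N. Feldheim and Y. Spinka, The growth constant of odd cutsets in high dimensions, \emph{Combin. Probab. Comput.} 27 (2018); numbering as in arXiv:1609.00909.
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} 22 (1971).
\bibitem{Fr} S. Friedland, On the entropy of $\Z^d$ subshifts of finite type, \emph{Linear Algebra Appl.} 252 (1997).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity I, \emph{Comm. Math. Phys.} 62 (1978).
\bibitem{GaK} D. Galvin and J. Kahn, On phase transition in the hard-core model on $\Z^d$, \emph{Combin. Probab. Comput.} 13 (2004).
\bibitem{GK} D. Gamarnik and D. Katz, Sequential cavity method for computing free energy and surface pressure, \emph{J. Stat. Phys.} 137 (2009).
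\bibitem{KR} S. Kopparty and B. Rossman, The homomorphism domination exponent, \emph{European J. Combin.} 32 (2011).
\bibitem{MP} B. Marcus and R. Pavlov, Approximating entropy for a class of $\Z^2$ Markov random fields and pressure for a class of functions on $\Z^2$ shifts of finite type, \emph{Ergodic Theory Dynam. Systems} 33 (2013).
\bibitem{MM} A. Messager and S. Miracle-Sol\'e, Correlation functions and boundary conditions in the Ising ferromagnet, \emph{J. Stat. Phys.} 17 (1977).
\bibitem{Pav} R. Pavlov, Approximating the hard square entropy constant with probabilistic methods, \emph{Ann. Probab.} 40 (2012).
\bibitem{PS} R. Peled and Y. Spinka, Long-range order in discrete spin systems, arXiv:2010.03177.
\bibitem{Sa} A. A. Sapozhenko, On the number of connected subsets with given cardinality of the boundary in bipartite graphs, \emph{Metody Diskret. Analiz.} 45 (1987).
\bibitem{SSSY} A. Sinclair, P. Srivastava, D. \v{S}tefankovi\v{c} and Y. Yin, Spatial mixing and the connective constant: optimal bounds, \emph{Probab. Theory Related Fields} 168 (2017).
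\bibitem{Ti} \'A. Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc. Amer. Math. Soc.} 141 (2013).
\bibitem{We} D. Weitz, Counting independent sets up to the tree threshold, \emph{Proc. 38th ACM Symposium on Theory of Computing} (2006).
\end{thebibliography}

\end{document}
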